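\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\vp}{\varpi}
\newcommand{\om}{\omega}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}

\title{A classification of the reduced Finkelberg--Mirkovi\'c Schubert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

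\begin{abstract}
Finkelberg and Mirkovi\'c described spherical Schubert varieties in the affine Grassmannian by bounding poles in every representation. The resulting schemes are known to be reduced for $SL_n$, and non-reduced examples were recently found in all types other than $A$ and $C$. We prove that they are always reduced in types $A$ and $C$, in every connected component. We then determine, for every simple group, exactly which dominant coweights give a reduced scheme.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spherical Schubert varieties and their modular description}

Let $G$ be a simply-connected simple group over $\C$. Its affine Grassmannian parametrizes $G$-bundles on the formal disc with a trivialization away from the origin. The closures $\overline{\Gr^\lambda}$ of the $G[[t]]$-orbits are the spherical Schubert varieties. Finkelberg and Mirkovi\'c \cite{FM} proposed to describe $\overline{\Gr^\lambda}$ by asking that, in each irreducible representation, the trivialization have a pole no worse than it has at $t^\lambda$. This defines a closed subscheme $\overline{\Y^\lambda}$ whose reduction is $\overline{\Gr^\lambda}$. The definition makes sense for coweights of the adjoint group, and we allow these throughout. Kamnitzer, Muthiah and Weekes \cite{KMW} formulated the following.

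\begin{Conjecture}\label{conj}
The scheme $\overline{\Y^\lambda}$ is reduced for every dominant coweight $\lambda$.
\end{Conjecture}

They proved this for $SL_n$ when $\lambda$ is supported on two adjacent nodes, and with Yacobi \cite{KMWY} for all coweights of $SL_n$. Besson, Hong and Yu then found counterexamples by comparing tangent spaces, first in type $E$ \cite{BHY1} and then in every type other than $A$ and $C$ \cite{BHY2}. As they point out, this leaves open type $C$ and the non-neutral components in type $A$. In the other types it leaves open which $\lambda$ satisfy the conjecture.

\subsection{Reducedness results}

We settle all of these questions.

\begin{Theorem}\label{thm:AC}
If $G$ has type $A$ or $C$, then $\overline{\Y^\lambda}$ is reduced for every dominant coweight $\lambda$.
\end{Theorem}

In the next statement, $\vp_i$ are the fundamental coweights in Bourbaki's numbering, $\theta$ is the highest root, and $a,b,c$ are non-negative integers.

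\begin{Theorem}\label{thm:main}
In the remaining types, $\overline{\Y^\lambda}$ is reduced if and only if, up to a diagram automorphism, $\lambda$ appears in the following table.
\[
\begin{array}{l|l}
B_n\ (n\ge3)& a\vp_k+b\vp_{k+1}\quad(1\le k\le n-1)\\[2pt]
D_n\ (n\ge4)& a\vp_k+b\vp_{k+1},\quad a\vp_k+b\vp_{k+1}+\vp_n\quad(1\le k\le n-3),\\
& a\vp_{n-2}+b\vp_{n-1}+c\vp_n,\quad a\vp_{n-3}+b\vp_{n-2}+c\vp_n\\[2pt]
E_6& a\vp_2,\quad a\vp_2+\vp_3,\quad \vp_1,\quad 2\vp_1,\quad \vp_1+\vp_2\\[2pt]
E_7& 0,\quad \vp_1,\quad 2\vp_1,\quad \vp_2,\quad \vp_7\\[2pt]
E_8& 0\\[2pt]
F_4,\ G_2& a\theta^\vee
\end{array}
\]
\end{Theorem}

In types $E_8$, $F_4$ and $G_2$ the non-reduced cases are exactly those found in \cite{BHY2}. In types $B$, $D$, $E_6$ and $E_7$ there are further ones. The table contains the families $a\vp_1$ in types $B,D$ and $a\vp_{n-1}+b\vp_n$ in type $D$, whose tangent spaces were studied by Kisin, Pappas and Zhou \cite{KPZ}.

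\subsection{Affine Grassmannian slices}

Kamnitzer, Webster, Weekes and Yacobi \cite[Conjecture 2.20]{KWWY} conjectured Poisson generators for the ideal of the transverse slice $\Gr^\lambda_\mu$. By \cite[Theorem 1.6]{KMW}, their conjecture holds for all dominant $\mu\le\lambda$ as soon as $\overline{\Y^\lambda}$ is reduced. This gives the following.

\begin{Corollary}
The conjecture of \cite{KWWY} holds for all slices for $Sp_{2n}$. For other $G$ it holds for $\Gr^\lambda_\mu$ whenever $\lambda$ is a coweight of $G$ listed in Theorem \ref{thm:main}.
\end{Corollary}

\subsection{Overview}

In Section \ref{sec:leading} we attach a leading term to each function on the preimage of a Schubert variety in the loop group. We show that leading terms are sums of products of matrix coefficients of fundamental Weyl modules for $\g[t]$. In types $A$ and $C$ these modules are irreducible, and Theorem \ref{thm:AC} follows. The filtration we use is modelled on the Peter--Weyl theorem for $G[[t]]$ of Feigin, Khoroshkin and Makedonskyi \cite{FKM}. The factorization is a two-sided analogue of Kato's theorem \cite{Ka} that dual global Weyl modules are generated by the fundamental ones.

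In the other types the Weyl modules are larger, and they give additional equations. In Sections \ref{sec:DE} and \ref{sec:more} we derive these from the pole conditions for all but three entries of the table. Section \ref{sec:level} treats those three, and Section \ref{sec:nonreduced} proves non-reducedness outside the table.

\section{Orbit closures and Weyl modules}

\subsection{Notation}

Fix a maximal torus $T$ and opposite maximal unipotent subgroups $N,N^-$, and write $\h,\n$ for the Lie algebras of $T,N$. Let $\om_i$ be the fundamental weights, $V_i$ the fundamental representations, $v_i\in V_i$ highest weight vectors, and $\Delta_i$ the corresponding principal minors. Let $f_\beta$ be a root vector of weight $-\beta$. Let $\tau$ be the anti-involution of $G$ that fixes $T$ and exchanges $N$ and $N^-$. For irreducible $V$ we identify $\operatorname{End}V$ with $V\otimes V$ by the contravariant form.

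For a coweight $\lambda$ put $m_i(\lambda)=\langle\lambda,\om_i\rangle\in\mathbb Q$, so that $\lambda=\sum m_i(\lambda)\alpha_i^\vee$. Call the node $i$ \emph{special} if $m_i(\theta^\vee)=1$. All nodes are special in types $A$ and $C$. In the other types the special nodes are
\[
B_n:1,n;\quad D_n:1,n-1,n;\quad E_6:1,6;\quad E_7:7;\quad E_8:\text{none};\quad F_4:4;\quad G_2:1.
\]
In simply-laced types we identify weights with coweights, roots having square length $2$. There, special means minuscule. In types $B$ and $D$ we also write $\lambda=(\lambda_1,\dots,\lambda_n)=\sum\lambda_ie_i$ in the usual coordinates.

\subsection{The modular description in the loop group}

Let $LG$ be the loop group and $K=G[[t]]$. The element $t^{-\lambda}$ may involve fractional powers of $t$, but it normalizes $LG$. The quotient $t^{-\lambda}LG/K$ is a component of the affine Grassmannian of the adjoint group.

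For $\lambda$ dominant, let $\bY^\lambda\subset t^{-\lambda}LG$ be the closed affine subscheme defined by
\[
t^{m_i(\lambda)}g\ \text{ acts on $V_i$ without a pole, for every $i$.}
\]
The analogous condition for any dominant weight follows from these. Let $\bX^\lambda$ be the reduction of $\bY^\lambda$. It is the closure of $Kt^{-\lambda}K$. The quotients by $K$ are $\overline{\Y^{\lambda^*}}$ and $\overline{\Gr^{\lambda^*}}$, where $\lambda^*=-w_0\lambda$; see \cite[\S3.1]{BHY2} for non-neutral components. Since $*$ comes from a diagram automorphism, $\overline{\Y^\lambda}$ is reduced if and only if $\bY^\lambda$ is. Note that $\bY^0=K$.

We use three standard facts.
\begin{itemize}
\item[(G1)] There is a dominant $\Lambda\ge\lambda$ with $\bY^\lambda\subset\bX^\Lambda$ as schemes. This is because the affine Grassmannian of $G$ is a union of reduced schemes \cite{LS}.
\item[(G2)] The set $N^-[[t]]\,t^{-\lambda}\,T[[t]]\,N[[t]]$ is open and dense in $\bX^\lambda$. It is the locus where every $t^{m_i(\lambda)}\Delta_i$ is a unit.
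\item[(G3)] Let $\mu\le\lambda$ be dominant and minuscule or zero. If $\bY^\lambda/K$ is reduced at $t^{-\mu}$, then it is reduced. Indeed, the non-reduced locus is closed and $K$-stable.
\end{itemize}

\begin{Lemma}\label{lem:levi}
Let $L'$ be the derived group of the Levi subgroup obtained by deleting the node $i$. Regard $\lambda$ as a coweight for $L'$ by dropping its $\vp_i$-term. If $\bY^\lambda$ is reduced, then so is $\bY^\lambda_{L'}$. The converse holds if $m_i(\lambda)=m_i(\mu)$, with $\mu$ as in (G3).
\end{Lemma}

\begin{proof}
Let $L$ be the Levi subgroup and $U^\pm$ the unipotent radicals of the two parabolics. Consider the open subscheme of $\bY^\lambda$ on which $t^{m_i(\lambda)}\Delta_i$ is a unit. A point of it factors uniquely as $g=u^-lu^+$, with factors in the loop spaces of $U^-,L,U^+$. The vector $u^-v_i=gv_i/\Delta_i(g)$ has no pole, and the orbit map $U^-\to V_i$ is a closed embedding. So $u^-\in U^-[[t]]$, and similarly $u^+\in U^+[[t]]$.

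Write $l=t^{-\lambda}l'\alpha_i^\vee(c)$ with $l'\in LL'$ and $c$ a unit power series. Restrict each $V_j$ to $L$. The pole condition on the top constituent, for $j\neq i$, is the $j$th condition defining $\bY^\lambda_{L'}$. The conditions on the other constituents follow, since their highest weights $\eta$ satisfy $\langle\lambda,\eta\rangle\le m_j(\lambda)$. Hence our open subscheme is
\[
U^-[[t]]\times\bY^\lambda_{L'}\times\mathbb G_m[[t]]\times U^+[[t]].
\]
If $m_i(\lambda)=m_i(\mu)$ it contains $t^{-\mu}$, and (G3) applies.
\end{proof}

\subsection{Weyl modules}

For a dominant weight $\nu=\om_{i_1}+\dots+\om_{i_r}$, the global Weyl module $\WW(\nu)$ is the universal $\g$-integrable $\g[t]$-module generated by a vector $w$ of weight $\nu$ with $\n[t]w=0$. It is graded by powers of $t$. It carries a commuting action of the ring $A_\nu$ of polynomials in $z_1,\dots,z_r$ that are invariant under the permutations preserving the labels $i_a$. Here
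\[
(x\otimes t^k)w=\sum_a\om_{i_a}(x)z_a^k\,w\qquad(x\in\h),
\]
see \cite{CP,CFK}. The local Weyl module $W(\nu)$ is the fibre of $\WW(\nu)$ at $z=0$. Put $W_i=W(\om_i)$. We regard $W_i$ as a $\g[s]$-module with generator $v_i$.

Let $D(\nu)$ be the $\g[t]$-submodule of a level one integrable highest weight module generated by an extremal vector of weight $\nu$. Its socle is simple, being the $\g$-module generated by the highest weight vector. We use the following results.
\begin{itemize}
\item[(W1)] $\dim W(\nu)=\prod_a\dim W_{i_a}$; see \cite{CL,FL} and \cite[Corollary A]{N}.
\item[(W2)] If $\g$ is simply-laced, then $W(\nu)\cong D(\nu)$, and as a $\g$-module this is $\bigotimes_aW_{i_a}$ \cite{FL}.
\item[(W3)] In all types $W_i\cong D(\om_i)$. This is \cite[Theorem A]{N}, whose filtration has one step for a fundamental weight.
\end{itemize}

\begin{Lemma}\label{lem:special}
If $i$ is special, then $W_i=V_i$. Otherwise $(f_\theta\otimes s)v_i\ne0$ in $W_i$.
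\end{Lemma}

\begin{proof}
By (W3), $v_i$ is an extremal vector, and its weight for the affine simple coroot is $1-m_i(\theta^\vee)$. So the raising operator $f_\theta\otimes s$ kills $v_i$ exactly when $i$ is special. In that case, applying $\n$ and taking commutators shows that $s\g[s]$ kills $v_i$.
\end{proof}

\section{Leading terms, and types $A$ and $C$}\label{sec:leading}

Fix dominant coweights $\lambda\le\Lambda$ and put $c_i=m_i(\Lambda-\lambda)$. Let $R=\C[\bX^\Lambda]$, and let $J\subset I\subset R$ be the ideals of $\bY^\lambda\cap\bX^\Lambda$ and of $\bX^\lambda$. By (G1), to prove that $\bY^\lambda$ is reduced it suffices to show that $J=I$ for all $\Lambda$.

The group $K\times K$ acts on $\bX^\Lambda$ by $g\mapsto k_1gk_2^\tau$. It preserves $I$ and $J$, and acts locally finitely on $R$. For $f\in R$ and $\zeta\in T$ write
\[
f(k_1t^{-\Lambda}\zeta k_2^\tau)=\sum_\eta\sigma_\eta(f)(k_1,k_2)\,\zeta^\eta,
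\qquad \wt(f)=\{\eta:\sigma_\eta(f)\ne0\}.
\]
The maps $\sigma_\eta:R\to\C[K\times K]$ are equivariant, and $\wt(f)$ is non-empty if $f\ne0$. Totally order the weights by height, breaking ties arbitrarily. The \emph{top weight} of $f$ is the largest element of $\wt(f)$. Let $R_i$ be the space of $f$ such that every $\eta\in\wt(f)$ satisfies $\eta\le\om_i$ in the dominance order.

Define a function of $(k_1,k_2)\in K\times K$ by
\[
\beta_i(z)=k_1(z+s)v_i\otimes k_2(z+s)v_i\ \in\ (W_i\otimes W_i)[[z]].
\]
Let $B_i\subset\C[K\times K]$ be the span of the coordinates of all its coefficients. Let $B_i^\circ$ be the span of the coordinates of the coefficients of $z^k$ with $k<c_i$.

\subsection{Factoring leading terms}

Let $\nu=\om_{i_1}+\dots+\om_{i_r}$, and put $z^c=\prod_az_a^{c_{i_a}}\in A_\nu$. Consider
\[
\mathcal B=\WW(\nu)\otimes_{A_\nu}\WW(\nu),\qquad
\mathcal E=\bigotimes_{a=1}^r(W_{i_a}\otimes W_{i_a})[z_a].
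\]
Both are graded modules for $\g[t]\oplus\g[t]$, where $t$ acts on the $a$th factor of $\mathcal E$ as $z_a+s$. There is an $A_\nu$-linear module map $\mathcal B\to\mathcal E$ sending $w\otimes w$ to $\bigotimes_a(v_{i_a}\otimes v_{i_a})$.

\begin{Lemma}\label{lem:cramer}
The induced map $\mathcal B/z^c\mathcal B\to\mathcal E/z^c\mathcal E$ is injective.
\end{Lemma}

\begin{proof}
Let $\rho$ be the rank of $\mathcal E$ over $\C[z_1,\dots,z_r]$. By (W1) and the graded Nakayama lemma, $\mathcal B$ is generated over $A_\nu$ by $\rho$ elements $b_l$. Their images form a square matrix. At a point with distinct $z_a$, the fibre of $\mathcal E$ is generated by its highest weight vector, by the Chinese remainder theorem. So the matrix is invertible there. Its determinant is thus a non-zero constant times a product of differences $z_a-z_b$, and is coprime to $z^c$. If $\sum p_lb_l$ maps into $z^c\mathcal E$, Cramer's rule shows that $z^c$ divides each $p_l$.
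\end{proof}

\begin{Proposition}\label{prop:factor}
Let $0\ne f\in I$ have top weight $\nu$. Then $\nu$ is dominant, say $\nu=\om_{i_1}+\dots+\om_{i_r}$. Moreover $\sigma_\nu(f)$ is a sum of products $b_1\cdots b_r$ with $b_a\in B_{i_a}$, in each of which some $b_a$ lies in $B^\circ_{i_a}$.
\end{Proposition}

\begin{proof}
Let $M\subset I$ be the finite-dimensional $K\times K$-module generated by $f$. Say that $\phi\in M$ has right weight $\eta$ if $\phi(g\zeta)=\zeta^\eta\phi(g)$, and define left weights in the same way. Every element of $\wt(f)$ is both a left and a right weight of $M$.

The largest right weight $\eta$ is dominant, and a non-zero $\phi$ of that weight is right $N[[t]]$-invariant. By (G2), $\phi(n^-t^{-\Lambda}h)\ne0$ for some $n^-\in N^-[[t]]$ and $h\in T[[t]]$. Hence $\eta\in\wt(\phi)\subset\wt(f)$, so $\eta=\nu$. In the same way, $\nu$ is the largest left weight.

Let $K\times K$ act on $M^*$ by pushing forward, and define $\delta\in M^*$ by $\delta(\phi)=\sigma_\nu(\phi)(1,1)$. Then
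\[
\sigma_\nu(f)(k_1,k_2)=\langle(k_1,k_2)\delta,f\rangle .
\]
For each factor, $\delta$ has the largest weight $\nu$, so it is killed by $\n[t]$. The two copies of $\h[t]$ act on $\delta$ in the same way. We therefore get a module map $\psi:\mathcal B\to M^*$ with $\psi(w\otimes w)=\delta$. It vanishes in large degrees.

We claim that $\psi$ kills $z^c\mathcal B$. Let $\phi\in M$ have left and right weight $\nu$, and put $\ell(p)=\langle\psi(p\,w\otimes w),\phi\rangle$ for $p\in A_\nu$. It is enough to show that $\ell(z^c)=0$. For $h\in T[[t]]$ we have $\phi(t^{-\Lambda}h)=\ell\big(\prod_ah^{\om_{i_a}}(z_a)\big)$. Also $\phi$ is invariant under $N^-[[t]]$ on the left and $N[[t]]$ on the right. Hence
\[
\phi(g)=\ell\Big(\prod_az_a^{m_{i_a}(\Lambda)}\Delta_{i_a}(g)(z_a)\Big)
\]
on the dense set (G2), and so on all of $\bX^\Lambda$. Since $\phi\in I$, taking $g=t^{-\lambda}h$ gives
\[
\ell\Big(z^c\prod_ah^{\om_{i_a}}(z_a)\Big)=0 .
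\]
The series $h^{\om_i}$ are arbitrary independent units. So the products $\prod_ah^{\om_{i_a}}(z_a)$ span $A_\nu$ modulo any power of its augmentation ideal. This proves the claim.

Thus $f\circ\psi$ is a functional on $\mathcal B/z^c\mathcal B$ that vanishes in large degrees. By Lemma \ref{lem:cramer} it extends to such a functional on $\mathcal E/z^c\mathcal E$. The value of the extension on $\bigotimes_a\beta_{i_a}(z_a)$ is $\sigma_\nu(f)$. A monomial in the $z_a$ is not divisible by $z^c$ exactly when some $z_a$ has exponent less than $c_{i_a}$, and the result follows.
\end{proof}

\subsection{A criterion for reducedness}

Call the node $i$ \emph{good} for $\lambda$ if, for every dominant $\Lambda\ge\lambda$,
\[
\sigma_{\om_i}(R_i)\supset B_i\qquad\text{and}\qquad\sigma_{\om_i}(R_i\cap J)\supset B_i^\circ .
\]

\begin{Theorem}\label{thm:criterion}
If every node is good for $\lambda$, then $\bY^\lambda$ is reduced.
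\end{Theorem}

\begin{proof}
Let $0\neq f\in I$ have top weight $\nu$, and write $\sigma_\nu(f)=\sum b_1\cdots b_r$ as in Proposition \ref{prop:factor}. Lift each $b_a$ to some $f_a\in R_{i_a}$, taking $f_a\in J$ when $b_a\in B^\circ_{i_a}$. Then $f'=\sum f_1\cdots f_r$ lies in $J$. Every element of $\wt(f')$ is $\le\nu$, and $\sigma_\nu(f')=\sigma_\nu(f)$. So $f-f'\in I$ is zero or has smaller top weight. Only finitely many dominant weights precede $\nu$, so $f\in J$ by induction.
\end{proof}

\begin{Lemma}\label{lem:specialgood}
A special node is good for every $\lambda$.
\end{Lemma}

\begin{proof}
The Laurent coefficients of the entries of $t^{m_i(\lambda)}g|_{V_i}$ lie in $R_i$, and the polar ones lie in $J$. Since $W_i=V_i$, applying $\sigma_{\om_i}$ to this matrix gives $t^{-c_i}\beta_i(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AC}]
All nodes are special, so Lemma \ref{lem:specialgood} and Theorem \ref{thm:criterion} apply.
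\end{proof}

\section{Type $D$ and $E_6$ calculations}\label{sec:DE}

Let $G$ have type $D_n$ or $E_6$, and let $j$ be a non-special node. We will realize $B_j$ by products of matrix entries of minuscule representations, evaluated at nearby points.

\subsection{Functions of several points}

Choose minuscule weights $\om_{i_1},\dots,\om_{i_r}$ with sum $\gamma\ge\om_j$, as in the following table. In type $D_n$ there are two choices of ordered pair.
\[
\begin{array}{l|l|c|c}
&(i_1,\dots,i_r)&V_0&d\\\hline
D_n,\ j\text{ even}&\text{two spin nodes}&\C&j/2\\
D_n,\ j\text{ odd}&\text{two spin nodes}&V_1&(j-1)/2\\
E_6,\ j=2&(1,6)&\C&1\\
E_6,\ j=3&(1,1)&V_6&1\\
E_6,\ j=5&(6,6)&V_1&1\\
E_6,\ j=4&(1,1,1)\text{ or }(6,6,6)&\C&3
\end{array}
\]
In each case $V_0$ occurs once in $\bV=\bigotimes_aV_{i_a}$. The dominant weights $\nu\le\gamma$ form a chain. In type $D$ they are $\gamma$ and the $\om_k$ with $k\equiv j\pmod 2$ and $0\le k\le n-2$, where $\om_0=0$. In type $E_6$ they form, up to duality, an initial segment of
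\[
0<\om_2<\om_1+\om_6<\om_4<\om_1+\om_3<3\om_1\qquad\text{or}\qquad\om_6<\om_3<2\om_1 .
\]
Let $\nu_0$ be the highest weight of $V_0$, and put $d(\nu)=\frac12(|\nu|^2-|\nu_0|^2)$. This increases strictly along the chain, and $d(\om_j)=d$.

By (W2) we have $W(\nu)\cong D(\nu)\subset D(\gamma)$, and $D(\gamma)\cong\bV$ over $\g$. So $V_0$ occurs in $W(\nu)$ only as the socle, in degree $d(\nu)$. Write $\soc$ for the $\g$-equivariant projections $W_j\to V_0$ and $W_j\otimes W_j\to V_0\otimes V_0$.

Let $\pi:\bV\to V_0$ be the equivariant projection, with adjoint $\pi^*$, normalized by $\pi\pi^*=1$. Define
\[
\Theta(z_1,\dots,z_r)=\pi\circ\big(g(z_1)\otimes\dots\otimes g(z_r)\big)\circ\pi^*=\sum_p\Theta_p ,
\]
where $\Theta_p$ is homogeneous of degree $-p$ in $z$, and $p\in m_j(\lambda)+\mathbb Z$. Each $\Theta_p$ is a finite sum of monomials with coefficients in $R\otimes V_0\otimes V_0$. By its \emph{Taylor coefficients} we mean the coefficients of its expansion in $u$ at $z_a=1+u_a$. Note that
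\[
\Theta(t+u_1,\dots,t+u_r)=\sum_pt^{-p}\,\Theta_p(1+u_1/t,\dots,1+u_r/t).
\]

\begin{Lemma}\label{lem:theta}
The entries of the Taylor coefficients of order at most $2d$ lie in $R_j$, and those of order less than $2d$ are killed by $\sigma_{\om_j}$. There is a polynomial $Q(u)\ne0$ such that the part of $\Theta(t+u)$ of degree $2d$ in $u$ is sent by $\sigma_{\om_j}$ to
\[
Q(u)\,t^{-m_j(\Lambda)}\soc\beta_j(t).
\]
If $r=2$, then $u_1^{2d}$ occurs in $Q$.
\end{Lemma}

\begin{proof}
Let $\g[s]$ act on $\bV[u_1,\dots,u_r]$, with $s$ acting as $u_a$ on the $a$th factor. For dominant $\nu\le\gamma$, let $N_\nu$ be the submodule generated by the weight spaces of the dominant weights $\ge\nu$. Modulo the next submodule in the chain, $N_\nu$ is generated by highest weight vectors of weight $\nu$. So this quotient is an image of a sum of copies of $\WW(\nu)$, shifted by non-negative degrees. It follows that $N_\nu$ contains $V_0$ only in degrees $\ge d(\nu)$.

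Let $b_\eta=b_{\eta_1}\otimes\dots\otimes b_{\eta_r}$ be a real orthonormal weight basis of $\bV$, and put $\bar\eta=\sum\eta_a$. For $k\in G[[s]]$ put $P_\eta(k)=\pi(kb_\eta)\in V_0[[u]]$. If $\bar\eta$ is conjugate to the dominant weight $\nu$, then $P_\eta(k)$ vanishes to order $d(\nu)$. If $\bar\eta=\om_j$, then the degree $d$ part of $P_\eta(k)$ is computed in a quotient of $\WW(\om_j)$. It therefore equals $q_\eta(u)\soc(kv_j)$, for a real polynomial $q_\eta$ of degree $d$.

At $g=k_1t^{-\Lambda}\zeta k_2^\tau$ we have
\[
\Theta(t+u)=\sum_\eta\zeta^{\bar\eta}\prod_a(t+u_a)^{-\langle\Lambda,\eta_a\rangle}\;P_\eta(k_1(t+s))\otimes P_\eta(k_2(t+s)).
\]
This gives the assertions, with $Q=\sum_{\bar\eta=\om_j}q_\eta^2$, once we find a suitable non-zero $q_\eta$.

The tuples $\eta$ for which $\bar\eta$ is a weight of $V_0$ form one Weyl group orbit, so $\pi(b_\eta)\ne0$ for all of them. Now fix $\eta$ with $\bar\eta=\om_j$.
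\begin{itemize}
\item In type $D$, apply $\prod_{l=1}^d(f_{e_{2l-1}+e_{2l}}\otimes s)$ to $b_\eta$.
\item In type $E_6$ with $r=2$, apply $f_\theta\otimes s$.
\item For $r=3$, apply $(f_\theta\otimes s^2)(f_{\theta-\alpha_2}\otimes s)$. Note that $\om_4=2\theta-\alpha_2$.
\end{itemize}
In each case the roots used have pairing $1$ with every $\eta_a$, and the result has a weight of $V_0$. Its coefficient of $u_1^d$, or of $u_1^2u_2$ when $r=3$, is a non-zero multiple of a basis vector. This is not killed by $\pi$, so the monomial occurs in $q_\eta$.
\end{proof}

Call $p$ \emph{critical} if $p>m_j(\lambda)-2d$.

\begin{Corollary}\label{cor:test}
Suppose that for each critical $p$ there is a monomial of $Q$ whose Taylor coefficient in $\Theta_p$ is congruent modulo $J$ to a $\C$-linear combination of Taylor coefficients of order less than $2d$. Then $j$ is good for $\lambda$.
\end{Corollary}

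\begin{proof}
By Lemma \ref{lem:theta}, $\sigma_{\om_j}(R_j)$ contains the coordinates of all coefficients of $\soc\beta_j(z)$. By the hypothesis, $\sigma_{\om_j}(R_j\cap J)$ contains those of $z^k$ for $k<c_j$. Both images are $K\times K$-stable. So it suffices to show, for each $c$, that these coordinates generate the dual of $(W_j\otimes W_j)[z]/z^c$.

Take a non-zero submodule of $(W_j\otimes W_j)[z]/z^c$, and the lowest power of $z$ that occurs in it. The coefficients of that power form a non-zero submodule of $W_j\otimes W_j$, which contains the socle $V_0\otimes V_0$. So no non-zero submodule is killed by all our coordinates.
\end{proof}

By linear algebra, the hypothesis holds if some $\C$-linear relations, valid modulo $J$, force $\Theta_p=0$ once its Taylor coefficients of order less than $2d$ vanish. The basic relation is
\begin{equation}\label{eq:poly}
\prod_az_a^{m_{i_a}(\lambda)}\cdot\Theta_p\ \text{ is, modulo $J$, a polynomial of degree }\sum_am_{i_a}(\lambda)-p .
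\end{equation}

\begin{Lemma}\label{lem:tight}
If $m_j(\lambda)=\sum_am_{i_a}(\lambda)$, then $j$ is good for $\lambda$.
\end{Lemma}

\begin{proof}
For critical $p$, the polynomial in \eqref{eq:poly} has degree less than $2d$. It cannot vanish to order $2d$ at a point unless it is zero.
\end{proof}

\subsection{Type $E_6$}

\begin{Proposition}\label{prop:E6}
In type $E_6$, every node is good for $a\vp_2$ and for $a\vp_2+\vp_3$.
\end{Proposition}

\begin{proof}
The vectors $(m_1,\dots,m_6)$ for these coweights are
\[
(a,2a,2a,3a,2a,a),\qquad(a+\tfrac53,\ 2a+2,\ 2a+\tfrac{10}3,\ 3a+4,\ 2a+\tfrac83,\ a+\tfrac43).
\]
In both cases $m_3=2m_1$, $m_5=2m_6$ and $m_4=3m_6$. In the first case also $m_2=m_1+m_6$. By Lemma \ref{lem:tight}, only the node $j=2$ in the second case remains.

Here $27\,\Theta=\tr_{V_1}\big(g(z_2)^{-1}g(z_1)\big)$. Since $E_6$ has no invariant polynomials of degree $1$ or $3$, the difference $\Theta_p(z_1,z_2)-\Theta_p(z_2,z_1)$ vanishes to order $4$ along $z_1=z_2$. For critical $p$ the degree in \eqref{eq:poly} is at most $2$. So if $\Theta_p$ vanishes to order $2$ at $(1,1)$, then $\Theta_p=Cz_1^{-m_1}z_2^{-m_6}(z_1-z_2)^2$ for some $C$. The cubic term of the difference gives $C(m_1-m_6)=0$, so $C=0$.
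\end{proof}

\subsection{Type $D$}

Let $\Theta^+$ and $\Theta^-$ be the functions for the two choices of pair, with $i_1=n$ and $i_1=n-1$ respectively. Put $z_1=t+u$ and $z_2=t$, and let $h=g(z_2)^{-1}g(z_1)=1+O(u)$. Then $\Theta^\pm=g(z_2)\,\pi(h\otimes1)\pi^*$.

The map $h\mapsto\pi(h\otimes1)\pi^*$ is equivariant for conjugation, so it is determined by its values at $h=\exp(x_1,\dots,x_n)\in T$. For $j$ even the value is
\[
\prod_l\cosh\frac{x_l}2\pm\prod_l\sinh\frac{x_l}2 .
\]
For $j$ odd it is diagonal, and its entry on the weight $e_i$ is
\[
e^{x_i/2}\Big(\prod_{l\ne i}\cosh\frac{x_l}2\pm\prod_{l\ne i}\sinh\frac{x_l}2\Big).
\]
Put $n'=n-j+2d$, which is $n$ or $n-1$ and exceeds $2d$. The products of hyperbolic sines vanish to order $n'$. On the vector representation, put $X_a=g(z_a)$ and $\kappa=2-h-h^{-1}$, so that $1-\kappa/4$ has eigenvalues $\cosh^2(x_l/2)$. Modulo $u^{n'}$ we obtain
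\begin{equation}\label{eq:spin}
\Theta^+\equiv\Theta^-\equiv
\begin{cases}
\det(1-\kappa/4)^{1/4}&j\text{ even},\\[2pt]
\frac12(X_1+X_2)(1-\kappa/4)^{-1}\det(1-\kappa/4)^{1/4}&j\text{ odd}.
\end{cases}
\end{equation}

\begin{Proposition}\label{prop:D}
In type $D_n$, a node $2\le j\le n-2$ is good for $\lambda$ in each of the following cases:
\begin{enumerate}
\item $\lambda_{j+1}=\dots=\lambda_n=0$, or $j=n-2$ and $\lambda_{n-1}=|\lambda_n|$;
\item $\lambda_1=\dots=\lambda_j\ge1$;
\item $\lambda_{j+1}=\dots=\lambda_{n-1}=|\lambda_n|=\frac12$.
\end{enumerate}
Consequently every node is good for each $\lambda$ in the type $D$ part of the table.
\end{Proposition}

\begin{proof}
We may assume that $\lambda_n\ge0$. Put $\Sigma=\sum_l\lambda_l$. Then $m_j=\lambda_1+\dots+\lambda_j$, $m_n=\Sigma/2$ and $m_{n-1}=\Sigma/2-\lambda_n$.

(1) Lemma \ref{lem:tight} applies to $\Theta^-$.

(2) Put $m=\lambda_1$, so that $m_j=jm$, and work modulo $J$. Let $\mathcal A$ be the ring of power series in $u$ whose coefficient of $u^l$ has a pole of order at most $lm$ in $t$. Since $m\ge1$, it contains $u/t$. So it contains the entries of $t^mX_1$ and $t^mX_2$.

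As $X_a^{-1}$ is the transpose of $X_a$, the matrix $(z_1z_2)^m(2-\kappa)$ has no pole. Hence the coefficient of $u^l$ in $(1+u/t)^m\kappa$ has a pole of order at most $\max(l,2m)$. This coefficient vanishes for $l<2$. So $\kappa$ has entries in $\mathcal A$.

By \eqref{eq:spin}, the coefficient of $u^{2d}$ in $\Theta^\pm$ has a pole of order at most $jm$. That is, for critical $p$ the Taylor coefficient of $u_1^{2d}$ in $\Theta^\pm_p$ lies in $J$. Now apply Corollary \ref{cor:test}.

(3) Here $m_j=\Sigma-(n-j)/2$. By \eqref{eq:poly}, modulo $J$,
\[
\Theta^+_p(x,1)=x^{-\Sigma/2}A(x),\qquad\Theta^-_p(x,1)=x^{-(\Sigma-1)/2}B(x),
\]
where $A,B$ are polynomials with $\deg A\le\Sigma-p$ and $\deg B\le\Sigma-p-\frac12$. Put $C(y)=A(y^2)-yB(y^2)$. For critical $p$ we have $p\ge m_j-2d+1$, so
\[
\deg C\le2(\Sigma-p)\le n'+2d-2 .
\]
By \eqref{eq:spin}, $C$ is divisible by $(y-1)^{n'}$. Suppose that the Taylor coefficients of $\Theta^+_p$ of order less than $2d$ vanish. Then $A$ and $B$ are divisible by $(x-1)^{2d}$, so $C$ is also divisible by $(y+1)^{2d}$. Comparing degrees gives $C=0$, and hence $A=0$.

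Finally we check the table. For its first two families, (1) or (3) holds when $j>k$. For the fourth family, (1) holds when $j=n-2$. In all other cases $\lambda_1=\dots=\lambda_j$. Then (2) holds, unless $\lambda_1\le\frac12$, in which case (1) or (3) holds.
\end{proof}

\section{Generating more cases}\label{sec:more}

A group $G$ of type $B_n$, $F_4$ or $G_2$ is the fixed subgroup of a diagram automorphism of a group $\tilde G$ of type $D_{n+1}$, $E_6$ or $D_4$. Dominant coweights for $G$ are invariant dominant coweights for $\tilde G$. Simple roots and fundamental weights of $\tilde G$ restrict to those of $G$, and the two groups share $f_\theta$ and $\theta^\vee$.

\begin{Proposition}\label{prop:fold}
Let $\lambda$ be a dominant coweight for $G$. If a node $j$ of $\tilde G$ is good for $\lambda$, then so is the corresponding node $i$ of $G$.
\end{Proposition}

\begin{proof}
Mark the objects for $\tilde G$ with a tilde. We have $\bX^\Lambda\subset\tilde\bX^\Lambda$ and $\bY^\lambda\subset\tilde\bY^\lambda$. So restriction sends $\tilde J$ into $J$. It also sends $\tilde R_j$ into $R_i$, and on $\tilde R_j$ it intertwines $\sigma_{\om_j}$ with $\sigma_{\om_i}$. It remains to see that $\tilde B_j$ and $\tilde B_j^\circ$ restrict onto $B_i$ and $B_i^\circ$. This holds if the natural map $W_i\to\tilde W_j$ is injective.

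By (W3), the socle of $W_i$ is simple. It contains a vector obtained from $v_i$ by successively applying powers $E^k$ of affine simple raising operators, each to a vector of weight $-k$ for the corresponding coroot. Now $\tilde W_j$ lies in a module that is integrable of level one for the affine Lie algebra of $G$. In such a module $E^k$ is injective on vectors of weight $-k$. So the socle is not killed.
\end{proof}

The coweights listed for $B_n$, $F_4$ and $G_2$ are listed for $\tilde G$ as well. Thus Theorem \ref{thm:criterion} and Propositions \ref{prop:E6}, \ref{prop:D} and \ref{prop:fold} prove reducedness for all entries of the table in types $B$, $D$, $F_4$ and $G_2$, and for the two infinite families in type $E_6$.

Four more entries follow from the converse in Lemma \ref{lem:levi}.
\begin{itemize}
\item For $\vp_1$ in $E_6$ and $\vp_7$ in $E_7$ we have $\mu=\lambda$. Deleting the node of $\lambda$ leaves the zero coweight.
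\item For $2\vp_1$ in $E_6$ we have $\mu=\vp_6$ and $m_6(\lambda)=m_6(\mu)=\frac43$. Deleting node $6$ leaves $2\vp_1$ in $D_5$.
\item For $\vp_2$ in $E_7$ we have $\mu=\vp_7$ and $m_7(\lambda)=m_7(\mu)=\frac32$. Deleting node $7$ leaves $\vp_2$ in $E_6$.
\end{itemize}

\section{Level one calculations}\label{sec:level}

The remaining non-zero entries are $\vp_1+\vp_2$ in $E_6$, and $\vp_1$ and $2\vp_1$ in $E_7$. For these we reduce to the torus. This follows Zhu's idea \cite{Z} that, in simply-laced types, level one sections are detected on the $T$-fixed subscheme.

\subsection{Reduction to a finite-dimensional ring}

Let $G$ be simply-laced, and let $\mu$ be as in (G3). For $\gamma\in\h$ write $p_k(\gamma)=\gamma\otimes t^k\in\operatorname{Sym}(t\h[t])$, and put
\[
E_\gamma(u)=\exp\Big(-\sum_{k\ge1}p_k(\gamma)u^k/k\Big).
\]
Let $S^\lambda$ be the quotient of $\operatorname{Sym}(t\h[t])$ by the relations
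\[
\deg E_\gamma\le m_i(\lambda)-(\mu,\gamma)\qquad\text{for every weight $\gamma$ of every minuscule $V_i$.}
\]

\begin{Lemma}\label{lem:level}
If $\dim S^\lambda\le\dim D(\lambda)_\mu$, then $\bY^\lambda$ is reduced.
\end{Lemma}

\begin{proof}
Let $\mathcal H=\bigoplus_\nu\mathcal F\otimes e^\nu$ be the lattice realization of the level one module containing $D(\lambda)$. The Fock space $\mathcal F$ is the graded dual of $\operatorname{Sym}(t\h[t])$. The component $t^{-\lambda}LG/K$ embeds in $\mathbb P(\mathcal H)$, with $t^{-\nu}\mapsto e^\nu$. Schubert varieties are linearly defined (see \cite{Li} and \cite[\S4]{HLR}), so $\bX^\lambda/K$ is its scheme-theoretic intersection with $\mathbb P(D(\lambda))$.

For minuscule $V_i$, the lattice vertex operators \cite{FK,DL} give fields $\Phi_\xi(z)$ on $\mathcal H$, linear in $\xi\in V_i^*$, with
\[
[x\otimes t^k,\Phi_\xi(z)]=z^k\Phi_{x\xi}(z).
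\]
For $\xi$ of weight $-\gamma$, the field acts on $\mathcal F\otimes e^\nu$ as $z^{-(\nu,\gamma)}E_{-\gamma}(z^{-1})$, followed by a shift of $\nu$ and an invertible power series in $z$.

Let $M\subset\mathcal H$ consist of the vectors $v$ such that $z^{m_i(\lambda)}\Phi_\xi(z)v$ has no pole, for all such $i$ and $\xi$. This is a $\g[t]$-submodule containing $e^\lambda$, so $M\supset D(\lambda)$. By the formula for $\Phi_\xi$, and the symmetry $p_k\mapsto-p_k$, we have $\dim M_\mu=\dim S^\lambda$. So $M/D(\lambda)$ has no vector of weight $\mu$. Every irreducible constituent of $\mathcal H$ has the weight $\mu$, so $M=D(\lambda)$.

An infinitesimal point of $\bY^\lambda/K$ at $t^{-\mu}$ is represented by $g=\exp(x)t^{-\mu}$, where $x\in\g[t^{\pm1}]\otimes\mathfrak m$ and $\mathfrak m$ is the maximal ideal of a local Artinian algebra. We have
\[
\Phi_\xi(z)\exp(x)e^\mu=\exp(x)\,\Phi_{\exp(-x(z))\xi}(z)\,e^\mu .
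\]
The pole of the right side is at most that of $z^\mu\exp(-x(z))\xi=g(z)^{-1}\xi$, which is at most $m_i(\lambda)$. So $\exp(x)e^\mu$ has coefficients in $M=D(\lambda)$, and the point lies in $\bX^\lambda/K$. Now apply (G3).
\end{proof}

We record two consequences of Newton's identities. If $\deg E_\gamma\le1$, then $p_k(\gamma)=p_1(\gamma)^k$. If both $E_\gamma$ and $E_{-\gamma}=E_\gamma^{-1}$ have degree at most $2$, then each $p_k(\gamma)$ is a polynomial in $p_1(\gamma)$ and $p_2(\gamma)$, and
\begin{equation}\label{eq:newton}
p_1(\gamma)p_2(\gamma)=0,\qquad p_2(\gamma)^2=p_1(\gamma)^4,\qquad p_1(\gamma)^3=-2p_3(\gamma).
\end{equation}
In types $E_6$ and $E_7$ we have $D(\theta)\cong\g\oplus\C$ as a $\g$-module.

\subsection{The coweight $\vp_1+\vp_2$ in $E_6$}

Here $\mu=\vp_1$, $m_1=\frac73$ and $m_6=\frac53$. By (W2), $D(\lambda)\cong V_1\otimes(\g\oplus\C)$, so $\dim D(\lambda)_\mu=7+16=23$.

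Let $e_1,\dots,e_5$ be coordinates for the $D_5$ orthogonal to $\om_1$. The series $E_\delta$ has degree at most $1$ for $\delta=\om_1$ and for $\delta=\frac12\om_1\pm e_i$. The series $E_{\pm\gamma}$ have degree at most $2$ for the sixteen weights
\[
\gamma=\tfrac14\om_1+\tfrac12\sum\epsilon_ie_i,\qquad\epsilon_i=\pm1,\quad\prod\epsilon_i=1 .
\]
Put $a=p_1(\om_1)$ and $x_i=p_1(e_i)$. The identity $E_{\om_1}=E_{\om_1/2+e_i}E_{\om_1/2-e_i}$ gives $x_i^2=a^2/4$. So $p_k(\delta)=a^{k-1}p_1(\delta)$ for the weights $\delta$ above, and hence on all of $\h$. Thus $S^\lambda$ is generated by $a$ and the $x_i$, and its degree $2$ part is spanned by the sixteen elements $a^2$, $ax_i$ and $x_ix_j$ with $i<j$.

By \eqref{eq:newton}, $a\,p_1(\gamma)^2=0$. The functions $1,\epsilon_i,\epsilon_i\epsilon_j$ on the sixteen sign vectors are linearly independent, so $a^3=a^2x_i=ax_ix_j=0$. Then \eqref{eq:newton} gives $p_1(\gamma)^3=0$, so $x_ix_jx_k=0$. Hence $\dim S^\lambda\le1+6+16=23$, and Lemma \ref{lem:level} applies.

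\subsection{The coweights $\vp_1$ and $2\vp_1$ in $E_7$}

Here $\mu=0$. Choose seven orthogonal roots $\beta_i$, indexed by the points of the Fano plane, so that the weights of $V_7$ are
\[
\gamma=\tfrac12(\pm\beta_i\pm\beta_j\pm\beta_k),\qquad\{i,j,k\}\text{ a line}.
\]
The squares $\gamma^2$ span $\operatorname{Sym}^2\h$, because the incidence matrix of the Fano plane is invertible.

For $\lambda=\vp_1=\theta$, both $E_{\pm\gamma}$ are linear. So $p_1(\gamma)^2=0$, and $p_k=0$ for $k\ge2$. Thus $\dim S^\lambda\le8=\dim D(\lambda)_0$.

Now let $\lambda=2\vp_1$. Then $\dim D(\lambda)_0=8^2+126=190$, and \eqref{eq:newton} holds for every weight $\gamma$ of $V_7$. Put $y_i=p_1(\beta_i)$, $w_i=p_2(\beta_i)$ and $q_i=y_i^2$. Let $C$ be the subalgebra generated by the $y_i$, and $C_k$ its part of degree $k$.

The first relation in \eqref{eq:newton} gives $y_iw_j=-y_jw_i$. It follows that $y_iy_jw_k=y_iw_jw_k=0$ for all indices. The second relation gives $w_iw_j\in C$ and $y_l\,p_1(\gamma)^4=0$. So $S^\lambda$ is spanned by $C$ and the $28$ elements $w_i$ and $y_iw_j$ with $i<j$. It remains to show that $\dim C\le162$.

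Separating signs in the third relation gives,  for each line $\{i,j,k\}$,
\[
y_iy_jy_k=0,\qquad y_i(q_j+q_k)\ \text{ depends only on $i$}.
\]
Hence $\dim C_3\le28+7\cdot5=63$.

Fix $i\ne j$, and name the other points so that $\{i,j,k\}$, $\{i,a,b\}$, $\{i,c,d\}$, $\{j,a,c\}$ and $\{j,b,d\}$ are lines. Modulo the annihilator of $y_iy_j$, the relations above give
\begin{equation}\label{eq:fano}
q_k\equiv0,\qquad q_a\equiv q_d,\qquad q_b\equiv q_c,\qquad q_i\equiv q_j\equiv q_a+q_b .
\end{equation}

In degree $4$, only $7$ products of four distinct variables avoid containing a line. By \eqref{eq:fano}, the monomials $y_iy_jq_l$ with $i\ne j$ span at most $21\cdot2$ dimensions. The $q_iq_j$ with $i\ne j$ are combinations of the seven elements $q_i(q_j+q_k)$, and there are seven $q_i^2$. So $\dim C_4\le7+42+14=63$.

We claim that $C_5=0$. Separate signs in $y_l\,p_1(\gamma)^4=0$ and use \eqref{eq:fano}. We find that every $y_l$ kills
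\[
y_iy_jq_i\qquad\text{and}\qquad q_i^2+q_j^2+q_k^2+6(q_iq_j+q_iq_k+q_jq_k).
\]
So $y_ly_iy_j$ kills $q_i$, $q_j$, $q_k$ and $q_a+q_b$. We now go through the monomials of degree $5$.
\begin{itemize}
\item A product of five distinct variables contains a line, so it vanishes.
\item Take $l=a$. The element $y_ay_iy_j$ also kills $q_b$, so by \eqref{eq:fano} it kills every $q$.
\item Take $l=j$. The element $y_iq_j$ kills $q_i,q_j,q_k$, and $y_iq_jq_a=-y_iq_jq_c$. The last identity holds for each ordering of the line $\{j,a,c\}$, which forces $y_iq_jq_a=0$.
\item The second displayed element now gives $y_iq_i^2=0$.
\end{itemize}
Thus $\dim C\le1+7+28+63+63=162$, and Lemma \ref{lem:level} applies. This completes the proof that every entry of the table gives a reduced scheme.

\section{Non-reduced cases}\label{sec:nonreduced}

\subsection{Tangent vectors}

The next lemma extends the $\theta$-minimality criterion of \cite{BHY2}, which is the case $\om_j=\theta$. We use the same tangent vector, and detect it with the Weyl module.

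\begin{Lemma}\label{lem:tangent}
Let $\lambda,\lambda'$ be dominant coweights with $\lambda-\lambda'=\sum n_i\alpha_i^\vee$, where the $n_i$ are positive integers. Suppose that $\min_in_i$ is attained at a non-special node $j$. Then $\bY^{\lambda+\lambda''}$ is non-reduced for every dominant $\lambda''$.
\end{Lemma}

\begin{proof}
Adding $\lambda''$ to both coweights preserves the hypothesis, so we may take $\lambda''=0$. The vector $v_j\in W_j$ is killed by $\n[s]$ and $s\h[s]$. By (G2), the series $t^{m_j(\lambda)}g(t+s)v_j\in W_j((t))$ therefore has no pole on $\bX^\lambda$.

Put $q=n_j$ and $g=(1+\epsilon f_\theta t^{-q})t^{-\lambda'}$, where $\epsilon^2=0$. This is a point of $\bY^\lambda$, since $q\le n_i$ for all $i$. But the degree one component of $t^{m_j(\lambda)}g(t+s)v_j$ is $-q\epsilon t^{-1}(f_\theta\otimes s)v_j$, which is non-zero by Lemma \ref{lem:special}. So $g$ is not a point of $\bX^\lambda$.
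\end{proof}

\subsection{Three exceptional coweights}

The pole bound in the next proof is a classical counterpart of the vanishing of Sugawara operators on Demazure modules in \cite{BHY2}.

\begin{Lemma}\label{lem:three}
The scheme $\bY^\lambda$ is non-reduced for $\lambda=2\vp_1+\vp_2$ in $E_6$, and for $\lambda=\vp_1+\vp_2$ and $\lambda=\vp_1+\vp_7$ in $E_7$.
\end{Lemma}

\begin{proof}
Put $\Omega(g)=(g^{-1}g',g^{-1}g')$, where $g'=dg/dt$. For $g\in Kt^{-\lambda}K$, the element $g^{-1}g'$ is conjugate to $\operatorname{Ad}(t^\lambda)x-\lambda/t+y$ with $x,y\in\g[[t]]$. By invariance of the form, $\Omega$ has a pole of order at most $\max(2,\langle\lambda,\theta\rangle)$ on $\bX^\lambda$. In our three cases this bound is $4$, $4$ and $3$.

Let $\mu=\vp_i$, with $i=6$ in $E_6$ and $i=7$ in $E_7$. In the basis of simple coroots, $\lambda-\mu$ is respectively
\[
(3,3,4,5,3,1),\qquad(3,4,5,7,5,3,1),\qquad(2,2,3,4,3,2,1).
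\]
Choose $x\in\h$ with $(x,\mu)=0$ and $(x,x)\ne0$. Over the ring $\C[b,\epsilon_1,\epsilon_2]/(b^2,\epsilon_1^2,\epsilon_2^2)$ put $a=-|\mu|^2b$ and
\[
g=(t-b)^{-\mu}\exp\Big(\frac{\epsilon_1x}{t-a}+\frac{\epsilon_2x}{t-b}\Big).
\]
On a vector of weight $\eta$, this acts by $t^{-(\mu,\eta)}$ times a polynomial in $t^{-1}$ of degree at most $3$. The cubic coefficient is
\[
\epsilon_1\epsilon_2\,\eta(x)^2\big(a+b+(\mu,\eta)b\big).
\]
The polynomial has degree at most $1$ for $\eta=\om_i$, and degree at most $2$ when $(\mu,\eta)=|\mu|^2-1$. All other weights of $V_i$ have $(\mu,\eta)\le|\mu|^2-2$. So $g$ is a point of $\bY^\lambda$ in the first two cases. In the third case we set $b=0$. Then all the degrees are at most $2$, and again $g$ is a point of $\bY^\lambda$.

On the other hand,
\[
\Omega(g)=\frac{|\mu|^2}{(t-b)^2}+\frac{2\epsilon_1\epsilon_2(x,x)}{(t-a)^2(t-b)^2}.
\]
Since $|\mu|^2\ne1$, we have $a+b\ne0$, and the pole has order $5$. When $b=0$ it has order $4$. So in each case $g$ is not a point of $\bX^\lambda$.
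\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}

Let $\lambda$ be a dominant coweight that is not in the table, up to diagram automorphisms. We must show that $\bY^\lambda$ is non-reduced. As in \cite{KMW}, a \emph{summand} of $\lambda$ is a dominant coweight whose difference from $\lambda$ is dominant.

\medskip\noindent\textbf{Types $B$ and $D$.}
In type $B_n$, $\lambda$ has a summand $\vp_k+\vp_l$ with $l\ge k+2$. In type $D_n$, after possibly swapping the spin nodes, it has one of the summands
\[
\vp_k+\vp_l\ \ (k+2\le l\le n-2),\qquad\vp_k+\vp_{n-1}+\vp_n\ \ (k\le n-3),\qquad\vp_k+2\vp_n\ \ (k\le n-4).
\]
By Lemma \ref{lem:levi} we may delete the first $k-1$ nodes and assume that $k=1$. The summand is then $2e_1+e_2+\dots+e_l$ for some $3\le l\le n$.

Apply Lemma \ref{lem:tangent} to this summand with $j=2$, subtracting $e_1+e_l$. The one exception is $l=n$ in type $D$. There $n\ge5$, and we subtract $e_1+e_{n-2}+e_{n-1}+e_n$ instead. In every case the result is dominant, all $n_i$ are positive, and $n_2=1$.

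\medskip\noindent\textbf{Exceptional types.}
In type $E_8$ there are no special nodes, so Lemma \ref{lem:tangent} applies with $\lambda'=0$. In the other types it applies to the following pairs. The last column of each half lists the integers $n_i$.
\[
\begin{array}{l|l|l|l||l|l|l|l}
&\lambda&\lambda'&&&\lambda&\lambda'&\\\hline
E_6&\vp_4&\vp_2&112321&E_7&\vp_3&\vp_1&1234321\\
&\vp_1+\vp_6&0&223432&&\vp_4&\vp_1&2458642\\
&\vp_1+\vp_5&\vp_3&111221&&\vp_5&\vp_2&1123321\\
&\vp_3+\vp_5&\vp_2&224542&&\vp_6&0&2346542\\
&3\vp_1&\vp_2&313321&&2\vp_2&\vp_1&2558642\\
&\vp_1+\vp_3&\vp_2&213321&&\vp_2+\vp_7&\vp_1&1335432\\
&2\vp_3&\vp_1+\vp_2&113321&&2\vp_7&0&2346543\\
&&&&&2\vp_1+\vp_7&\vp_5&2122111\\\hline
F_4&\vp_2&\vp_1&1321&F_4&\vp_4&0&2432\\
&\vp_3&\vp_1&2542&G_2&\vp_1&\vp_2&11
\end{array}
\]
This settles $F_4$ and $G_2$, where $\theta^\vee$ is $\vp_1$ and $\vp_2$ respectively. In types $E_6$ and $E_7$ we may now assume that no listed coweight, and no image of one under a diagram automorphism, is a summand of $\lambda$.

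In type $E_6$ this leaves, up to duality, $\vp_1+a\vp_2$ with $a\ge2$ and $2\vp_1+a\vp_2$ with $a\ge1$. For $a\ge2$, deleting node $6$ gives a coweight of $D_5$ that is not in the table, and Lemma \ref{lem:levi} applies. The case $2\vp_1+\vp_2$ is in Lemma \ref{lem:three}.

In type $E_7$ it leaves $a\vp_1$ with $a\ge3$, $a\vp_1+\vp_2$ with $a\ge1$, and $\vp_1+\vp_7$. The cases $\vp_1+\vp_2$ and $\vp_1+\vp_7$ are in Lemma \ref{lem:three}. In the other cases, deleting node $7$ gives a coweight of $E_6$ that is not in the table, and Lemma \ref{lem:levi} applies. \qed

\end{document}
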